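\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\F}{\mathcal{F}_\lambda}
\newcommand{\Rej}{\mathcal{R}}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\mh}{\widehat m_0}

\title{Consistency of adaptive multiple tests via the Bonferroni count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ditzhaus and Janssen computed the moments of the false discovery proportion $V/R$ of adaptive Benjamini--Hochberg tests and determined when it concentrates around its mean. We give a short and self-contained proof of their results. It rests on the number of true null $p$-values below the first critical value, the Bonferroni threshold. This count is binomial given the data used for adaptation. It is binomial again, now with parameters $V$ and $1/R$, given the set of rejected hypotheses. Writing down its variance in these two ways yields the variance of $V/R$, and the consistency criterion can be read off. We also show that the condition on the number of rejections in this criterion just says that the family-wise error rate tends to one.
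\end{abstract}

\noindent\textit{MSC subject classifications:} Primary 62G10; secondary 62G20.\\
\textit{Keywords:} false discovery proportion, adaptive step-up tests, Bonferroni test, binomial thinning, consistency.

\section{Introduction}\label{sec:intro}
A multiple test for $m$ hypotheses which makes $R$ rejections, $V$ of them false, has the false discovery proportion (FDP) $V/R$. The step-up test of Benjamini and Hochberg \cite{BH}, or BH test, keeps the mean of this ratio, the false discovery rate (FDR), below a given level $\alpha$. Adaptive versions gain power by plugging in an estimator $\mh$ of the number $m_0$ of true null hypotheses, see Storey, Taylor and Siegmund \cite{STS} and Heesen and Janssen \cite{HJ}. The FDR describes the outcome of a single experiment only if the FDP is close to its mean. A test with this property as $m\to\infty$ is called consistent.

For the BH test, Ferreira and Zwinderman \cite{FZ} studied the moments of the FDP and showed that consistency amounts to $R\to\infty$. Roquain and Villers \cite{RV} obtained exact formulas for arbitrary deterministic critical values. Ditzhaus and Janssen \cite{DJ} settled the adaptive case. They proved an exact variance formula (their Theorem 3.1) and deduced a necessary and sufficient condition for consistency (their Theorem 4.2). The journal version is \cite{DJ2}; all our theorem numbers and comparisons refer to \cite{DJ}. The proofs in \cite{FZ,DJ} expand $V^2$ into a sum over pairs of hypotheses and use a replacement argument, at the random rejection threshold, for one and for two $p$-values.

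We do not expand $V^2$. Instead we look at the number $B$ of false rejections of the adaptive Bonferroni test. The rejected true null $p$-values are uniformly distributed below the rejection threshold, and this threshold is $R$ times the Bonferroni threshold. So $B$ arises by keeping each of the $V$ false rejections with probability $1/R$. In particular, the FDP is a conditional expectation of $B$, and its variance follows from the law of total variance.

The uniformity used here is not new. It underlies the induction in \cite{BH} and the reverse martingale argument of \cite{STS}, and the conditional mean of $B$ can also be obtained from the latter by optional stopping. See \cite{BHJ,Wang} for short accounts of the replacement and martingale proofs for the FDR. Factorizations like our \eqref{eq:product} are behind the exact distributions in \cite{FR,RV}, and \cite{RV} contains a different binomial law, that of $V$ given $R$ in an i.i.d.\ mixture model. Gordon et al.\ \cite{GGQY} compared the Bonferroni and BH tests by simulation. The conditioning on the large $p$-values is taken from \cite{HJ,DJ}. Our contribution is the comparison of the two conditional laws of $B$, which to our knowledge has not been used for the variability of the FDP.

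\textbf{Outline of the results}. Section \ref{sec:prelim} fixes the model and the tests. Section \ref{sec:moments} states the lemma on $B$ and the moment formulas, and Section \ref{sec:consis} states the consistency criterion together with a complement. In Section \ref{sec:discussion} we compare the two approaches. The proofs are in Section \ref{sec:proofs} and use no result from the literature on multiple testing. Moments of arbitrary order are treated in the appendix, Section \ref{sec:higher}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The model}
We observe $p$-values $p_1,\ldots,p_m\in[0,1]$. The true null hypotheses form a nonrandom set $I_0\subset\{1,\ldots,m\}$ of size $m_0\geq1$. The basic independence assumption is in force throughout:
\begin{enumerate}
\item[\textbf{(BI)}] The $p_i$, $i\in I_0$, are i.i.d.\ uniform on $[0,1]$ and independent of $(p_i)_{i\notin I_0}$.
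\end{enumerate}
The joint law of $(p_i)_{i\notin I_0}$ is arbitrary. The model may change with $m$, which we suppress in the notation. Put
\[
R(t)=\#\{i:p_i\leq t\}\quad\text{and}\quad V(t)=\#\{i\in I_0:p_i\leq t\}.
\]
A quotient with denominator $0$ is read as $0$, and the binomial law $\Bin(0,x)$ is the point mass at $0$ for every $x$.

\subsection{The adaptive tests and underlying assumptions}
Fix $0<\alpha\leq\lambda<1$. Let $\mh>0$ be a measurable function of $(R(t))_{t\geq\lambda}$. The critical values, the number of rejections and the rejection set of the adaptive step-up test are
\[
\ha_k=\min\Bigl\{\frac{k\alpha}{\mh},\lambda\Bigr\},\qquad
R=\max\{0\leq k\leq m:R(\ha_k)\geq k\},\qquad
\Rej=\{i:p_i\leq\ha_R\}.
\]
The maximality of $R$ gives $\#\Rej=R$. The number of false rejections is $V=\#(\Rej\cap I_0)$, and we write $X=V/R$ for the FDP. The assumptions are those of \cite{DJ}:
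\begin{enumerate}
\item[\textbf{(A1)}] $m_0/m\to\kappa_0\in(0,1]$.
\item[\textbf{(A2)}] $\mh\geq(\alpha/\lambda)R(\lambda)$.
\item[\textbf{(A3)}] $\mh\leq Km$ for all $m$ and some constant $K$.
\end{enumerate}
We abbreviate
\[
q=\frac{\alpha}{\lambda\mh}\quad\text{and}\quad W=qV(\lambda)=\frac{\alpha}{\lambda}\,\frac{V(\lambda)}{\mh}.
\]
Then (A2) reads $qR(\lambda)\leq1$. It implies
\begin{equation}\label{eq:linear}
0\leq W\leq 1\quad\text{and}\quad \ha_k=k\lambda q\ \text{ for all }k\leq R(\lambda).
\end{equation}

\section{Moments}\label{sec:moments}
Let $\F=\sigma(\max\{p_i,\lambda\}:i\leq m)$. This $\sigma$-algebra determines $\mh$, $R(\lambda)$ and the set $N=\{i\in I_0:p_i\leq\lambda\}$, which has $V(\lambda)$ elements. Denote by $R^{(j)}$ the number of rejections after the $p$-values with the $j$ smallest indices in $N$ (all of them if $\#N<j$) have been set to $0$. This operation does not alter $\mh$. In \cite{DJ} the same variable is called $R_m^{(j,\lambda)}$. Our tool is the \emph{Bonferroni count}
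\[
B=V(\ha_1).
\]

\begin{lemma}\label{lem:B}
Suppose that (A2) holds.
\begin{enumerate}[(a)]
\item Given $\F$, the law of $B$ is $\Bin(V(\lambda),q)$.
\item Given $\F$ and $\Rej$, the law of $B$ is $\Bin(V,1/R)$.
\item $\E(Bf(R))=\E(Wf(R^{(1)}))$ for every real function $f$ on $\{0,\ldots,m\}$.
\end{enumerate}
\end{lemma}

Comparing the means in (a) and (b) gives the FDR formula of \cite{HJ}. Comparing the variances gives the variance formula of \cite{DJ}.

\begin{theorem}[cf.\ Thm 3.1 in \cite{DJ}]\label{thm:moments}
Under (A2) we have $\E(V/R)=\E(W)$ and
\begin{enumerate}[(a)]
\item $\displaystyle \E\Bigl(\Bigl(\frac VR\Bigr)^2\Bigr)=\E\Bigl(q^2V(\lambda)(V(\lambda)-1)+\frac{W}{R^{(1)}}\Bigr)$,
\item $\displaystyle \Var\Bigl(\frac VR\Bigr)=\E\Bigl(\frac{W}{R^{(1)}}\Bigr)+\Var(W)-\E(qW)$,
\item $\E(V)=\E(WR^{(1)})$.
\end{enumerate}
\end{theorem}

Since $W$ is $\F$-measurable, $1/R^{(1)}$ and $R^{(1)}$ may be replaced by their conditional expectations given $\F$. This is how the formulas are displayed in \cite{DJ}.

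\section{Consistency of adaptive multiple tests}\label{sec:consis}
From now on limits refer to $m\to\infty$, and random variables converge in probability.

\begin{theorem}[cf.\ Thm 4.2 in \cite{DJ}]\label{thm:consis}
Suppose that (A1)--(A3) hold. The test is consistent, that is $V/R-\E(V/R)\to0$, if and only if
\begin{align}
&\frac{\mh}{m}-\E\Bigl(\frac{\mh}{m}\Bigr)\to0\quad\text{and}\label{eq:stable}\\
&R^{(1)}\to\infty.\label{eq:R1}
\end{align}
\end{theorem}

\begin{remark}
In Theorem 4.2 of \cite{DJ} the centring term in \eqref{eq:stable} is misprinted as $\E(\mh/m_0)$, which would rule out the BH test ($\mh=m$) whenever $\kappa_0<1$. The intended condition \eqref{eq:stable} is the one given in Section 7 of that paper.
\end{remark}

The variable $R^{(1)}$ depends on the unknown set $I_0$. The following complement, which is not needed for the theorem, replaces it by more familiar quantities.

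\begin{corollary}\label{cor:equiv}
Under (A1)--(A3) each of the three statements
\[
V\to\infty,\qquad P(V>0)\to1,\qquad R\to\infty
\]
is equivalent to \eqref{eq:R1}.
\end{corollary}

Thus consistency at the single level $\alpha$ forces $V\to\infty$, whereas Theorem 4.4 of \cite{DJ} assumes consistency for an interval of levels. Moreover, the condition $P(V>0)\to1$, which is used in \cite{DJ} as a necessary one, is also sufficient once \eqref{eq:stable} holds. For the BH test the criterion $R\to\infty$ is Proposition 2.2 of \cite{FZ}.

\section{Discussion and summary}\label{sec:discussion}
The proof of the consistency criterion in \cite{DJ} draws on four ingredients: the FDR formula of \cite{HJ}, a replacement lemma for one $p$-value at the random threshold $\ha_R$, its analogue for two $p$-values, and a bound for an inverse binomial moment. In the present proof they are dealt with as follows.
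\begin{enumerate}[(i)]
\item The FDR formula is an output. It and the variance formula come from the mean and the variance of one binomial count.
\item No pairs of hypotheses are considered. The step-up structure enters through the description \eqref{eq:product} of the rejection set, and this already gives the variance of the FDP in the form \eqref{eq:var}, where no $p$-value has been replaced.
\item The variable $R^{(1)}$ occurs only because the statements mention it. It is introduced at the threshold $\ha_1$, below which the test cannot tell a $p$-value from $0$.
\item Bounded convergence takes the place of the inverse moment bound.
\end{enumerate}
The argument also explains why the number of rejections has to diverge. For large $m$ the first law of $B$ is nearly Poisson, so its variance nearly equals its mean. The variance of the second law falls short of its mean by $V/R^2$. This deficit has to be made up by fluctuations of $V/R$.

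\section{Proofs}\label{sec:proofs}
\subsection{Proof of Lemma \ref{lem:B}}
We argue conditionally on $\F$. The critical values and $N$ are then fixed. By (BI) the $p_i$, $i\in N$, are i.i.d.\ uniform on $[0,\lambda]$ and independent of the other $p$-values. If $N$ is empty, then $B=V=W=0$ and there is nothing to show. Otherwise $\ha_1=\lambda q$ by \eqref{eq:linear}.

\underline{(a):} Each $p_i$, $i\in N$, is at most $\ha_1$ with probability $q$, independently of the others.

\underline{(b):} Every $p$-value in $[0,\ha_1]$ is rejected, so $B=V=0$ if $\Rej$ is empty. Let $S$ be a set of $r\geq1$ indices such that $\Rej=S$ has positive probability. We have $\Rej=S$ if and only if
\begin{equation}\label{eq:product}
p_i\leq\ha_r\ \text{ for all }i\in S\qquad\text{and}\qquad
r+\#\{i\notin S:p_i\leq\ha_k\}<k\ \text{ for all }r<k\leq m.
\end{equation}
Indeed, under the first condition $R\geq r$, and the second one says that $R(\ha_k)<k$ for all $k>r$, that is, $R=r$. The second condition involves no $p_i$ with $i\in S$. Hence, given $\Rej=S$, the $V$ variables $p_i$, $i\in S\cap I_0$, are i.i.d.\ uniform on $[0,\ha_r]$. Since $r\leq R(\lambda)$, we have $\ha_r=r\ha_1$ by \eqref{eq:linear}. So each of these variables is counted in $B$ with probability $1/r$, and no other $p$-value is.

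\underline{(c):} Write $Bf(R)=\sum_{i\in N}\mathbf 1\{p_i\leq\ha_1\}f(R)$. By symmetry the $V(\lambda)$ summands have the same mean, so consider $i=\min N$. On the event $\{p_i\leq\ha_1\}$, setting $p_i$ to $0$ changes none of $R(\ha_1),\ldots,R(\ha_m)$, whence $R=R^{(1)}$. This event has probability $q$ and is independent of $R^{(1)}$. Thus $\E(Bf(R)\mid\F)=W\,\E(f(R^{(1)})\mid\F)$. \qed

\subsection{Proof of Theorem \ref{thm:moments}}
The two laws in Lemma \ref{lem:B} have means $W$ and $X$, and variances $W-qW$ and $X-X/R$. Therefore $\E(X)=\E(B)=\E(W)$, and the law of total variance gives
\[
\Var(X)+\E(X-X/R)=\Var(B)=\Var(W)+\E(W-qW).
\]
The means cancel, which leaves
\begin{equation}\label{eq:var}
\Var(X)=\E(X/R)+\Var(W)-\E(qW).
\end{equation}
By Lemma \ref{lem:B}(b) and (c),
\begin{equation}\label{eq:shift}
\E(Xf(R))=\E(Bf(R))=\E(Wf(R^{(1)})).
\end{equation}
The choice $f(r)=1/r$ turns \eqref{eq:var} into assertion (b). Adding $\E(X)^2=\E(W)^2$ gives (a), and the choice $f(r)=r$ gives (c). \qed

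\subsection{Proof of Theorem \ref{thm:consis}}
Put $Y=\mh/m$. Since $X\in[0,1]$ and $Y\in[0,K]$, consistency means $\Var(X)\to0$ and \eqref{eq:stable} means $\Var(Y)\to0$. The law of large numbers for $V(\lambda)\sim\Bin(m_0,\lambda)$ shows that
\begin{equation}\label{eq:lln}
WY=\frac{\alpha V(\lambda)}{\lambda m}\to c:=\alpha\kappa_0>0,
\qquad\text{and so}\qquad P\Bigl(\frac{c}{2K}\leq W\leq1\Bigr)\to1.
\end{equation}
In particular $V(\lambda)\to\infty$, and $qW=W^2/V(\lambda)$ tends to $0$ boundedly. By Theorem \ref{thm:moments}(b) the test is therefore consistent if and only if both
\[
\E(W/R^{(1)})\to0\quad\text{and}\quad\Var(W)\to0.
\]
We have $R^{(1)}\geq1$ whenever $W>0$. So by \eqref{eq:lln} and bounded convergence the first condition is equivalent to \eqref{eq:R1}.

If $\Var(W)\to0$, then $Y\,\E(W)=WY-Y(W-\E(W))\to c$ boundedly. Taking means and variances yields $\E(Y)\E(W)\to c$ and $\E(W)^2\Var(Y)\to0$. The former keeps $\E(W)$ away from $0$, so $\Var(Y)\to0$. We used only that $W$ and $Y$ are bounded with $WY\to c>0$. Exchanging their roles proves the converse, so the second condition is equivalent to \eqref{eq:stable}. \qed

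\subsection{Proof of Corollary \ref{cor:equiv}}
Clearly $V\to\infty$ implies $P(V>0)\to1$, and $R\to\infty$ implies \eqref{eq:R1} because $R\leq R^{(1)}$. Two implications remain.

Suppose \eqref{eq:R1}. Then $\E(X/R)\to0$ by \eqref{eq:shift}. Lemma \ref{lem:B} gives $\E(X\mid\F)=W$, so by \eqref{eq:var}
\[
\E((X-W)^2)=\Var(X)-\Var(W)\leq\E(X/R)\to0.
\]
Together with \eqref{eq:lln} this shows $P(X\geq c/(4K))\to1$. Hence $V=X^2/(X/R)\to\infty$.

Suppose $P(V>0)\to1$. Fix $k\geq1$ and condition on $\F$, assuming that $n=V(\lambda)\geq2k$. By \eqref{eq:linear} the event $A=\{V(\ha_k)=0\}$ has probability $(1-kq)^n\geq(1-k/n)^n\geq4^{-k}$. Given $A$, the $p_i$, $i\in N$, are i.i.d.\ uniform on $(\ha_k,\lambda]$ and still independent of the other $p$-values. They have become stochastically larger, and $R$ is nonincreasing in each of them. So conditioning on $A$ does not lower the probability of $\{R\leq k\}$. On $A\cap\{R\leq k\}$ we have $V=0$, and therefore $P(V=0\mid\F)\geq4^{-k}P(R\leq k\mid\F)$. Taking expectations,
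\[
P(R\leq k)\leq4^kP(V=0)+P(V(\lambda)<2k)\to0.
\]
As $k$ was arbitrary, $R\to\infty$. \qed

\section{Appendix: Higher moments}\label{sec:higher}
Write $(x)_j=x(x-1)\cdots(x-j+1)$. Recall that $x^k=\sum_{j=1}^kC_{j,k}(x)_j$ for $k\geq1$, where
\[
C_{j,k}=\frac1{j!}\sum_{r=0}^{j-1}(-1)^r\binom jr(j-r)^k
\]
are the Stirling numbers of the second kind. Their role for the moments of the FDP was pointed out in \cite{RV}.

\begin{theorem}[cf.\ Thm 9.1 in \cite{DJ}]\label{thm:higher}
If (A2) holds, then for all $k\geq1$
\[
\E\Bigl(\Bigl(\frac VR\Bigr)^k\Bigr)=\sum_{j=1}^kC_{j,k}\Bigl(\frac\alpha\lambda\Bigr)^j\,
\E\Bigl(\frac{(V(\lambda))_j}{\mh^{\,j}\,(R^{(j)})^{k-j}}\Bigr).
\]
\end{theorem}

\begin{remark}
The factor $\lambda^{-j}$ is missing in Theorem 9.1 of \cite{DJ}. The case $k=1$, which is the FDR formula, shows that it is needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
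After expanding $V^k$ in falling factorials it suffices to show
\[
\E\Bigl(\frac{(V)_j}{R^k}\Bigr)=\E\Bigl(\frac{(B)_j}{R^{k-j}}\Bigr)
=\E\Bigl(\frac{(V(\lambda))_j\,q^j}{(R^{(j)})^{k-j}}\Bigr).
\]
The first equality follows from Lemma \ref{lem:B}(b), since $\Bin(v,x)$ has the $j$th factorial moment $(v)_jx^j$. For the second, condition on $\F$. Both sides vanish if $V(\lambda)<j$. Otherwise there are $(V(\lambda))_j$ ordered $j$-tuples of distinct indices in $N$, and $(B)_j$ counts those whose $p$-values are all at most $\ha_1$. By symmetry each tuple contributes as much as the one formed by the $j$ smallest indices. For that tuple the event in question has probability $q^j$, is independent of $R^{(j)}$, and implies $R=R^{(j)}$.
\end{proof}

\end{document}
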